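# Weak dispersive shock waves in Eulerian fluids with a nonconvex pressure law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small jumps near an inflection point of the pressure law are studied by Whitham averaging for the Euler equations with Korteweg dispersion, a class that contains the generalized nonlinear Schrödinger (gNLS) equation. Neither integrability nor the existence of a simple wave is assumed. For an inflection of focusing type, a dispersive shock wave (DSW) is proved to exist and to be locally unique. When the jump crosses the inflection point, the contact DSW of the modified KdV approximation does not persist. Depending on one explicit sign, the solution is either a single simple wave or two simple waves separated by a uniform periodic wavetrain. The sign is not determined by the pressure law and the sign of dispersion. In both cases the linear wave edge lies exactly at the threshold of modulational instability, which gives its speed to all orders in the jump.

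## 1. Introduction

A steep front in a dispersive medium with little dissipation spreads into a modulated wavetrain, a dispersive shock wave. Following Gurevich and Pitaevskii [1], the DSW produced by a step is described by a self-similar solution of Whitham's averaged equations [2]. Its amplitude vanishes at one edge and its wavelength diverges at the other. For non-integrable equations the edge speeds are usually found by El's fitting method [3], which presumes that one simple wave joins the two edges.

Hoefer [4] used this method to characterize weak DSWs of the dispersive Euler equations. Write $\lambda_j=u_j-c_j$ for the characteristic speeds of the left and right states. For positive dispersion, his linear wave edge and soliton edge speeds are
$$\xi_h\sim\lambda_1-2(\lambda_1-\lambda_2),\qquad \xi_s\sim\lambda_1-\tfrac13(\lambda_1-\lambda_2).\tag{1.1}$$
The weak DSW is thus universal: only the pressure law and the sign of dispersion matter. The analysis assumes a convex pressure (assumption A1 of [4]) and the existence of the simple wave (A5). Benzoni-Gavage, Mietka and Rodrigues [5] later determined the limiting structure of the modulation equations at both edges for Korteweg-type systems, but did not construct the connecting wave.

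Without convexity, the known solutions come from integrable models. For the modified KdV (mKdV) and Gardner equations, Marchant [6], Kamchatnov et al. [7] and El, Hoefer and Shearer [8] describe *contact* DSWs, along which two characteristics of the modulation system coincide, and their composites with ordinary DSWs. Among non-integrable models, the cubic–quintic NLS equation was studied through its dispersionless limit and simulations in [9]. Ozdemir, Demirci and Peker Dobie [10] recently located the small amplitude hyperbolic–elliptic boundary for a quartic flux and fitted the edge speeds, without constructing a finite amplitude solution. A double characteristic is a fragile object, and none of these works determines what becomes of the contact DSW when integrability is lost.

This work answers that question for weak jumps in Korteweg fluids, dropping both A1 and A5. The leading order edge speeds turn out to be the known mKdV ones. The new results are existence and local uniqueness, the splitting of the contact DSW with its explicit criterion, and an exact condition at the linear wave edge. As in [4], all statements concern the modulation equations.

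Section 2 states the assumptions and the theorem, and section 3 gives examples. Sections 4 and 5 contain background on the modulation equations and their mKdV limit. The double characteristic is unfolded in section 6, and the DSW is constructed in section 7.

## 2. Dispersive Euler Equations and Assumptions

The equations considered are
$$\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+P)_x=\big[\rho K\rho_{xx}+\tfrac12(\rho K'-K)\rho_x^2\big]_x,\tag{2.1}$$
with $P=P(\rho)$ and $K=K(\rho)$. The sound speed is $c=\sqrt{P'}$. The dispersion relation $\omega_0=k(c^2+\rho Kk^2)^{1/2}$ has positive dispersion. Define
$$v=1/\rho,\qquad e'(v)=-P,\qquad \kappa(v)=\rho^5K.$$
Primes on $e$ and $\kappa$ denote $v$-derivatives. The following is assumed at a density $\rho_*=1/v_*$.

* **H1 (sound speed and dispersion).** $P$ and $K$ are real analytic near $\rho_*$, with $P'(\rho_*)>0$ and $K(\rho_*)>0$.
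* **H2 (inflection).** $e'''(v_*)=0$ and $e''''(v_*)<0$.
* **H3 (nondegeneracy).** At $v_*$,
$$\Gamma\equiv\frac{e^{(5)}}{5e''''}-\frac{\kappa'}{3\kappa}\ne0 .\tag{2.2}$$

Since $e'''=-2\rho^4c\,(c/\rho+c')$, H2 says that the coefficient $c/\rho+c'$ in the weak DSW speeds of [4] changes sign at $\rho_*$.

The left and right states are written
$$v_1=v_*+\varepsilon,\qquad v_2=v_*+r\varepsilon,\qquad |r|<1,$$
where $\varepsilon$ has either sign. To leading order, $|r|<1$ is the compressive range $\lambda_1>\lambda_2$. The jump crosses the inflection point when $r<0$. Put
$$E=-\frac{e''''(v_*)}{24},\qquad \nu=\frac{E\varepsilon^2}{e''(v_*)},\qquad N=c(\rho_*)\,\nu ,$$
and write $y^+=\max(y,0)$.

A **1-DSW** is a continuous solution of the modulation equations that depends on $\xi=x/t\in(\xi_h,\xi_s)$ and consists of finitely many simple waves and constant states. It tends to a wave of zero amplitude on $(\rho_1,u_1)$ at $\xi_h$, and to a solitary wave on $(\rho_2,u_2)$ at $\xi_s$. The 2-DSWs follow by reflection.

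**Theorem.** *Assume H1–H3 and fix $r_0\in(0,1)$. There are $\varepsilon_0,C>0$ such that the following holds for $0<|\varepsilon|<\varepsilon_0$, $|r|\le r_0$ and every $u_1$.*

**(i) Existence and uniqueness.** *There are a velocity $u_2$ and a 1-DSW along whose interior the modulation equations are strictly hyperbolic. It is the only such DSW with data $\rho_1,u_1,\rho_2$ in a fixed neighborhood of the mKdV profile $\mathcal C_r$ of section 5.*

**(ii) Jump conditions.**
$$u_2=u_1-\int_{\rho_1}^{\rho_2}\frac{c}{\rho}\,d\rho+O(\varepsilon^5),$$
$$\xi_h=\lambda_1-12N\big(1-(r^+)^2\big)+O(\varepsilon^3),\qquad \xi_s=\lambda_1-2N(1-r^2)+O(\varepsilon^3).$$

**(iii) Structure.** *If $\varepsilon\Gamma<0$ or $r\ge C|\varepsilon|$, the DSW is a single simple wave. If $\varepsilon\Gamma>0$ and $r\le-C|\varepsilon|$, it consists of two simple waves of different families separated by a uniform periodic wavetrain. The width of this plateau in $\xi$ is*
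$$120\,N\,\varepsilon\Gamma\,\Big[r^2\sqrt{1-r^2}+O\big(|\varepsilon|\ln(1/|\varepsilon|)\big)\Big].\tag{2.3}$$
*In the remaining range the DSW has one of these two forms.*

**(iv) Linear wave edge.** *If $r\le-C|\varepsilon|$, the wavenumber $k_h$ at the linear wave edge is exactly the threshold of modulational instability of the left state. Explicitly, $\chi=\rho_1^3K(\rho_1)k_h^2$ is the unique small root of*
$$(3e''+4\chi)\Big[5e'''^2+3\chi\Big(e''''+2e'''\frac{\kappa'}{\kappa}\Big)+3\chi^2\Big(2\frac{\kappa''}{\kappa}-\frac{\kappa'^2}{\kappa^2}\Big)\Big]=6(2e''+3\chi)\Big(e'''+\chi\frac{\kappa'}{\kappa}\Big)^2,\tag{2.4}$$
*with coefficients evaluated at $v_1$. Hence $\xi_h=u_1-\partial_k\omega_0(k_h,\rho_1)$ does not depend on $\rho_2$.*

Since $\lambda_1-\lambda_2=6N(1-r^2)+O(\varepsilon^3)$, part (ii) recovers (1.1) for $r>0$. For $r<0$ the first formula in (1.1) fails at leading order. All error terms below are uniform in $|r|\le r_0$.

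## 3. Example Dispersive Fluids

The gNLS equation $i\psi_t=-\frac12\psi_{xx}+f(|\psi|^2)\psi$ is (2.1) with $K=1/(4\rho)$ and $P'=\rho f'$. For the cubic–quintic law $f=\rho-\rho^2$,
$$e=\frac1{2v}-\frac1{3v^2},\qquad\rho_*=\frac38,\qquad e''=\frac{\rho_*^3}{4},\qquad e''''=-3\rho_*^5,\qquad e^{(5)}=30\rho_*^6 ,$$
so $\Gamma=-2\rho_*/3$. In the range $r\le-C|\varepsilon|$, a jump with $\rho_1<\rho_*<\rho_2$ therefore gives one simple wave. A jump with $\rho_1>\rho_*>\rho_2$ gives a plateau, of leading order width
$$40\,c(\rho_*)\Big(\frac{\rho_1-\rho_*}{\rho_*}\Big)^3r^2\sqrt{1-r^2}.$$

Now keep this pressure and take $K\propto\rho^n$. Then $\Gamma=(n-1)\rho_*/3$, so the two behaviors are interchanged when $n>1$. Two fluids with the same pressure law and the same dispersion relation at $\rho_*$ can thus resolve an arbitrarily weak jump by different wave patterns.

## 4. Background: Modulation Equations

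### 4.1 Self-similar form

Besides mass and momentum, (2.1) conserves velocity:
$$u_t+(\tfrac12u^2+\mathfrak h)_x=0,\qquad \mathfrak h=e+Pv-K\rho_{xx}-\tfrac12K'\rho_x^2 .$$
A wave of speed $V$ has $u=V-\sigma v$ with $\sigma$ constant. Let $-q_1$ and $q_0$ be its constant momentum and velocity fluxes in the wave frame. Eliminating $\rho_{xx}$ between them gives, with $dy=\rho\,dx$,
$$\tfrac12\kappa v_y^2=e(v)-q(v),\qquad q=q_0+q_1v+\tfrac12\sigma^2v^2 .$$
Let $m_i=\oint v^i\,dy$, so that $m_1$ is the wavelength.

Each conservation law has a density $\mathcal P$ and a flux $V\mathcal P+\mathcal G$, with $\mathcal G$ constant on the wave. For mass, momentum and velocity, the pairs $(\oint\mathcal P\,dx,\ \mathcal G)$ are
$$(m_0,\,-\sigma),\qquad (Vm_0-\sigma m_1,\,-\sigma V-q_1),\qquad (Vm_1-\sigma m_2,\,q_0-\tfrac12V^2).$$
For functions of $\xi$, set $\omega=(\xi-V)/m_1$. Conservation of waves becomes $\omega\,dm_1+dV=0$, and each averaged law becomes $\omega\,d\oint\mathcal P\,dx=d\mathcal G$. The Whitham system is therefore
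$$\begin{aligned}
\mathsf E_1&\equiv\omega\,dm_0+d\sigma=0, &\mathsf E_3&\equiv\omega(m_0\,dV-m_1\,d\sigma)+2\sigma\,dV+dq_1=0,\\
\mathsf E_2&\equiv\omega\,dm_1+dV=0, &\mathsf E_4&\equiv\omega\big(m_1\,dV-d(\sigma m_2)\big)-dq_0=0 .
\end{aligned}\tag{4.1}$$
The averaged energy law is a consequence of these equations [5].

System (4.1) is an eigenvalue problem for $\omega$. By $\mathsf E_2$,
$$d\xi=m_1\,d\omega .\tag{4.2}$$
An integral curve thus gives a simple wave precisely when its eigenvalue $\omega$ increases along it.

The origin of $v$ may be moved to any constant $\hat v$. Take the moments and the coefficients of $q$ about $\hat v$, and replace $V$ by $V-\sigma\hat v$. The four expressions in (4.1) become $\mathsf E_1$, $\mathsf E_2-\hat v\mathsf E_1$, $\mathsf E_3$ and $\mathsf E_4+\hat v(2\sigma\mathsf E_2-\mathsf E_3)-\sigma\hat v^2\mathsf E_1$, so the system is unchanged.

### 4.2 Scaling

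Put $v=v_*+\varepsilon z$. Subtracting the quadratic Taylor polynomial of $e$ from both $e$ and $q$ gives
$$e-q=E\varepsilon^4R(z),\qquad R=Q-W,\qquad Q=Q_0+Q_1z+Q_2z^2 ,$$
where
$$W=z^4+\varepsilon\beta z^5+O(\varepsilon^2),\qquad \varphi\equiv\sqrt{\kappa(v)/\kappa(v_*)}=1+\varepsilon\gamma z+O(\varepsilon^2).$$
Here $\beta=e^{(5)}/(5e'''')$ and $\gamma=\kappa'/(2\kappa)$ at $v_*$, so $\Gamma=\beta-2\gamma/3$. For 1-waves, $\sigma=\sigma_*\varsigma$ with $\sigma_*=-\sqrt{e''(v_*)}$ and $\varsigma=\sqrt{1-2\nu Q_2}$.

The moments about $v_*$ equal $Y\varepsilon^iM_i$, where
$$M_i=\oint z^i\varphi R^{-1/2}dz,\qquad Y=|\varepsilon|^{-1}\sqrt{\kappa(v_*)/(2E)} .$$
Set $\omega Y=|\sigma_*|\nu\,\Omega$ and $V-\sigma v_*=\text{const}+|\sigma_*|\nu\varepsilon\,U$. Then (4.1) becomes
$$\begin{aligned}
&\Omega\,dM_0+dQ_2/\varsigma=0, &&\nu\Omega(M_0\,dU-M_1\,dQ_2/\varsigma)-2\varsigma\,dU-dQ_1=0,\\
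&\Omega\,dM_1+dU=0, &&\Omega\big(\nu M_1\,dU+d(\varsigma M_2)\big)+dQ_0=0 .
\end{aligned}\tag{4.3}$$
The equations keep the numbering of (4.1). The terms without $\Omega$ form an invertible matrix. Hence $\tau=1/\Omega$ is an eigenvalue of a $4\times4$ matrix $\mathcal A$, acting on $(dQ,dU)$ and independent of $U$.

When $\nu=0$, one eigenvalue is $\tau=0$. The other three satisfy $dU=-dQ_1/2$ and
$$H(dQ,p)+\tau S(dQ,p)=0\quad\text{for all quadratics }p .\tag{4.4}$$
The two symmetric forms are
$$H(p,\tilde p)=-\tfrac12\oint p\tilde p\,\varphi R^{-3/2}dz,\qquad S(p,\tilde p)=p_2\tilde p_0-\tfrac12p_1\tilde p_1+p_0\tilde p_2 ,$$
where the contour surrounds the interval of oscillation.

## 5. Background: The mKdV Limit

Given $(a,\alpha,\delta)$, let $Q$ be the quadratic with $Q_2=2a^2+\alpha+\delta$ that interpolates $W$ at $a\pm\sqrt\alpha$. Then
$$R=\big(\alpha-(z-a)^2\big)\Phi(z),\qquad \Phi=(z+a)^2-\delta+O(\varepsilon),$$
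and the wave oscillates between $a\pm\sqrt\alpha$. The substitution $z=a+\sqrt\alpha\cos\theta$ shows that the $M_i$ are analytic in $(a,\alpha,\delta,\varepsilon)$ while $\Phi>0$ on this interval. This includes $\alpha=0$ and $\delta=0$.

For the rest of this section $\varepsilon=\nu=0$. This is the mKdV modulation system, whose diagonal form is known [6–8, 11]. A short derivation fixes the notation. Put
$$A=\sqrt\alpha,\quad B=\sqrt\delta,\quad b=\tfrac12(A+B),\quad\tilde b=\tfrac12(A-B),\quad \Theta=a^2-b^2\sin^2\theta-\tilde b^2\cos^2\theta .$$
Then $Q_2=2(a^2+b^2+\tilde b^2)$. Legendre's reduction gives $M_0=2\int\Theta^{-1/2}d\theta$, where here and below $\theta$ runs over $[0,\pi/2]$.

Factor $R=-p\tilde p$, with $p=(z-b)^2-(a+\tilde b)^2$ and $\tilde p=(z+b)^2-(a-\tilde b)^2$. Then $\partial_bQ=p'\tilde p-p\tilde p'\equiv J$. One checks that $S(J,p)=S(J,\tilde p)=0$ and
$$(pR^{-1/2})'=-\tfrac12pJR^{-3/2},\qquad(\tilde pR^{-1/2})'=\tfrac12\tilde pJR^{-3/2}.$$
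So $H(J,\cdot)$ and $S(J,\cdot)$ vanish on the same plane, and $\partial_b$ is an eigenvector. The other two pairings of the roots give $\partial_{\tilde b}$ and $\partial_a$. Testing (4.4) with the polynomial $1$ yields the eigenvalues for $\partial_b,\partial_{\tilde b},\partial_a$:
$$\tau_+=-\tfrac12\!\int\!\sin^2\!\theta\,\Theta^{-3/2}d\theta,\qquad \tau_-=-\tfrac12\!\int\!\cos^2\!\theta\,\Theta^{-3/2}d\theta,\qquad \tau_a=\tfrac12\!\int\!\Theta^{-3/2}d\theta .\tag{5.1}$$
An integration by parts gives
$$\tau_\pm=\tau_0\mp\mu AB,\qquad \tau_0=\tfrac12(\tau_++\tau_-),\qquad \mu=\tfrac3{16}\int\sin^22\theta\,\Theta^{-5/2}d\theta>0 .\tag{5.2}$$

The mKdV DSW from $z=1$ to $z=r$ is
$$\mathcal C_r:\qquad a=1,\quad B=(A+2r)^+,\quad 0\le A\le1-r,\quad \tau=\tau_+ .$$
It ends at $b=1$, where two roots of $R$ merge at $z=r$. When $r<0$, the part with $B=0$ is the contact DSW, on which $\tau_+=\tau_-$. Closeness to $\mathcal C_r$ is measured in the bounded variables $(Q,\Omega M_0)$, which give the scaled shape and speed.

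## 6. Splitting of the Double Characteristic

Fix $b_1=(1+r_0)/2$, then $b_2\in(b_1,1)$, and then a small $\eta_0>0$. Let
$$\mathcal K=\{|a-1|\le\eta_0,\ \ \alpha,\delta\ge0,\ \ \sqrt\alpha+\sqrt\delta\le2b_2\}.$$

**Lemma 1.** *For small $\varepsilon$ there are analytic coordinates $(a,\alpha,D)$ near $\mathcal K$, within $O(\varepsilon)$ of $(a,\alpha,\delta)$ and with $a$ unchanged on $\alpha=0$, that have the following properties. The eigenvalues continuing $\tau_\pm$ are*
$$\tau=\tau_0-\mu AB,\qquad A=\sqrt\alpha,\quad B=\pm\sqrt D,$$
*and their integral curves satisfy*
$$\frac{da}{dA}=2\varepsilon AF,\qquad\frac{dD}{dA}=2Ag+2Bh .\tag{6.1}$$
*Here $\tau_0,\mu,F,g,h$ are analytic in $(a,\alpha,D,\varepsilon)$, with $\mu>0$, $g=O(\varepsilon)$ and $h=1+O(\varepsilon)$.*

*Proof.* By (5.1), the pair $\tau_\pm$ is separated from $\tau_a$ and $0$ on $\mathcal K$. Its spectral subspace therefore persists analytically and projects onto a plane field in $Q$-space. Let $X_1,X_2$ be the basis of this plane dual to $d\alpha,d\delta$. At $\varepsilon=0$ the plane is $da=0$, and (5.2) shows that $\mathcal A$ acts on it as
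$$\tau_0-\mu\begin{pmatrix}0&\alpha\\ \delta&0\end{pmatrix}.$$

Next take $\alpha=0$ and any small $\varepsilon$, and move the origin to $z=a$. There $M_1=M_2=0$, $dM_2=M_0\,d\alpha/2$ and $dQ_0=\Phi(a)\,d\alpha$. The fourth equation of (4.3) becomes
$$\big(\tfrac12\Omega\varsigma M_0+\Phi(a)\big)d\alpha=0 .$$
So $d\alpha$ is a left eigenvector, with $\Omega_h=-2\Phi(a)/(\varsigma M_0)$.

Along $\partial_\delta$, with $dU=0$, the last three equations hold trivially. Also $M_0=2\pi\varphi(a)\Phi(a)^{-1/2}$ and $\Phi(a)=W''(a)/2-Q_2$, so the first equation gives the same $\Omega_h$. At $\varepsilon=0$, $1/\Omega_h=\tau_\pm$. Hence, on $\alpha=0$, $X_2=\partial_\delta$ and the matrix is lower triangular with equal diagonal entries.

It follows that the matrix has the form
$$\tau_0-\mu\begin{pmatrix}\alpha p&\alpha\\ n&-\alpha p\end{pmatrix},\qquad p=O(\varepsilon),\quad n=\delta+O(\varepsilon),$$
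with analytic entries. Put $D=n+\alpha p^2$, $Y_1=X_1-pX_2$ and $Y_2=X_2$. In the basis $Y_1,Y_2$ the matrix is
$$\tau_0-\mu\begin{pmatrix}0&\alpha\\ D&0\end{pmatrix},\tag{6.2}$$
with eigenvectors $AY_1+BY_2$. Finally, replace $a$ by the first integral of $Y_2$ that agrees with it on $\delta=0$. Then (6.1) holds with $\varepsilon F=Y_1a$, $g=Y_1D$ and $h=Y_2D$. ∎

The modulation equations are thus strictly hyperbolic where $\alpha D>0$ and elliptic where $\alpha D<0$. A contact DSW would be an integral curve inside $D=0$, which requires $g=0$. The next lemma rules this out.

**Lemma 2.** *On $D=0$,*
$$g=\tfrac52\,\varepsilon\Gamma\sqrt{4a^2-\alpha}+O(\varepsilon^2).\tag{6.3}$$

*Proof.* The construction in Lemma 1 works, analytically, when $\nu$ is treated as an independent parameter. Since $\nu=O(\varepsilon^2)$, it suffices to take $\nu=0$. By continuity, assume $\alpha>0$.

Identify $Y_1$ with the quadratic $Y_1Q=\mathsf n+O(\varepsilon)$, where $\mathsf n=(z+a)^2$. On $D=0$, (6.2) shows that $Y_1$ lies in both the kernel and the range of the $S$-symmetric operator $\mathcal A-\tau_0$. Hence
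$$S(Y_1,Y_1)=H(Y_1,Y_1)=0 .$$
The first identity says that $Y_1Q$ has zero discriminant, so
$$(Y_1Q)(-a)=O(\varepsilon^2).\tag{6.4}$$
Because $S(\mathsf n,\mathsf n)=0$, it also gives $S(\mathsf n,Y_1-\mathsf n)=O(\varepsilon^2)$. Moreover $H(\mathsf n,\cdot)=-\tau_0S(\mathsf n,\cdot)+O(\varepsilon)$. The second identity therefore reduces to $H(\mathsf n,\mathsf n)=O(\varepsilon^2)$.

Write $R=(z+a)^2T+\varepsilon R_1+O(\varepsilon^2)$, where $T=\alpha-(z-a)^2$ and $R_1+\beta z^5$ is quadratic. The $O(\varepsilon)$ term of $H(\mathsf n,\mathsf n)$ must vanish:
$$\oint\Big[\gamma z(z+a)T^{-3/2}-\frac32\,\frac{R_1}{z+a}\,T^{-5/2}\Big]dz=0 .$$
The needed integrals follow by differentiating in $\alpha$ the two formulas
$$\oint T^{-1/2}dz=2\pi,\qquad \oint\frac{T^{-1/2}}{z+a}\,dz=\frac{2\pi}{\sqrt{4a^2-\alpha}} .$$
They show that $\oint z^jT^{-3/2}dz$ is $0$ for $j\le1$ and $-2\pi$ for $j=2$. Likewise $\oint z^jT^{-5/2}dz$ is $0$ for $j\le3$ and $2\pi$ for $j=4$, and $\oint(z+a)^{-1}T^{-5/2}dz=2\pi(4a^2-\alpha)^{-5/2}$. Dividing $R_1$ by $z+a$ now gives
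$$-\gamma+\tfrac32\beta-\tfrac32R_1(-a)(4a^2-\alpha)^{-5/2}=0,$$
that is, $R_1(-a)=\Gamma(4a^2-\alpha)^{5/2}$.

The analytic function $Z=R(-a)-\varepsilon\Gamma(4a^2-\alpha)^{5/2}$ is thus $O(\varepsilon^2)$ on $D=0$. At $\varepsilon=0$ it equals $(4a^2-\alpha)D$. So on $D=0$,
$$Y_1Z=(4a^2-\alpha)g+O(\varepsilon^2).$$
On the other hand, $R'(-a)$ and $Y_1a$ are $O(\varepsilon)$. Direct differentiation and (6.4) then give
$$Y_1Z=\tfrac52\varepsilon\Gamma(4a^2-\alpha)^{3/2}+O(\varepsilon^2).$$
Comparing the two expressions proves (6.3). ∎

## 7. Weak DSWs

Let $A_1=b_1-r$. The profile $\mathcal C_r$ crosses the section $A=A_1$ at $B=b_1+r>0$, inside $\mathcal K$. The DSW is built separately on the two sides of this section.

### 7.1 Soliton Edge

The next lemma is a version, uniform in $\varepsilon$, of the soliton limit analyzed in [5].

**Lemma 3.** *For small $\varepsilon$, each $+$ integral curve through the section near $\mathcal C_r$ continues to a soliton limit. Along it the system is strictly hyperbolic, and $\Omega$ increases to $0$ with nonzero derivative. The soliton background is $z=r$ exactly when $D=\Psi(a)$ on the section, where*
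$$\Psi=(A_1+2r)^2+O(\varepsilon)\quad\text{in }C^1 .$$
*The terminal value of $Q_2$ is then $4a^2+2r^2+O(\varepsilon)$.*

*Proof.* At $\varepsilon=0$, the curves keep $a$ and $\tilde b$ fixed, $\tau_+$ is simple, and $\partial_b\tau_+<0$. Away from the soliton limit, regular perturbation applies.

Near that limit, let $z_s$ be the local minimum point of $R$, and put
$$R(z_s)=-s^2,\qquad R''(z_s)=2\chi_s>0,\qquad \ell=\ln(1/s).$$
Use $(s,z_s,Q_2)$ as coordinates. The moments about $z_s$ have the form
$$N_0=n_0+l_0\ell,\qquad N_i=n_i+l_is^2\ell\quad(i=1,2),\tag{7.1}$$
with $n_i,l_i$ analytic in $(s^2,z_s,Q_2,\varepsilon)$.

To see this, write $R=X^2-s^2$ near $z_s$ and expand the integrand in powers of $X$. The integrals $I_j=\int_s^{X_0}X^j(X^2-s^2)^{-1/2}dX$ satisfy
$$jI_j=X_0^{j-1}\sqrt{X_0^2-s^2}+(j-1)s^2I_{j-2}.$$
Both $I_0-\ell$ and $I_1$ are analytic in $s^2$. Summing the series for a small fixed $X_0$ gives (7.1), since the rest of the interval contributes analytically.

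At $s=\varepsilon=0$ one has $\chi_s=4(a^2-z_s^2)$ and $l_0=2/\sqrt{\chi_s}$. With $y=z-z_s$,
$$n_2=2\int\frac{y\,dy}{\sqrt{\chi_s-4z_sy-y^2}}=2\sqrt{\chi_s}-4z_s\operatorname{arccot}\frac{2z_s}{\sqrt{\chi_s}},\qquad \frac{\partial n_2}{\partial Q_2}=\frac{\sqrt{\chi_s}}{4a^2}.$$

Move the origin to the current value of $z_s$ and put $\Omega=s\Lambda$. Then (4.3) reads
$$\begin{aligned}
&\Lambda s\,dN_0+dQ_2/\varsigma=0, &&\nu\Lambda s(N_0\,dU-N_1\,dQ_2/\varsigma)-2\varsigma\,dU+2\chi_s\,dz_s=0,\\
&\Lambda s(dN_1+N_0\,dz_s)+dU=0, &&\Lambda\big(\nu N_1\,dU+d(\varsigma N_2)+2\varsigma N_1\,dz_s\big)-2\,ds=0 .
\end{aligned}\tag{7.2}$$
By (7.1), the coefficients are analytic in $(s,\eta,z_s,Q_2,\varepsilon)$, where $\eta=s\ell$. At $s=\eta=\varepsilon=0$ the system reduces to
$$dU=dz_s=0,\qquad dQ_2=\Lambda l_0\,ds,\qquad \Lambda\,\partial_{Q_2}n_2\,dQ_2=2\,ds .$$
Its roots $\Lambda=\pm2a$ are simple, and the negative one belongs to the $+$ family. This root and its null vector, normalized by $ds=1$, persist analytically.

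So $(z_s,Q_2,U)$ solves an ODE in $s$ whose right side is continuous up to $s=0$ and smooth in the other variables. The terminal values depend smoothly on the data and on $\varepsilon$. Also $d\Omega/ds=\Lambda+O(\eta)<0$. At $\varepsilon=0$ the terminal background is $(\sqrt D-A_1)/2$ and the terminal $Q_2$ is $4a^2+2z_s^2$. The implicit function theorem gives $\Psi$.

For hyperbolicity, rewrite (7.2) with the eigenvalue $\zeta=\Omega N_0$, using the unknown $dN_0/N_0$ in place of $ds$. Multiply the fourth equation by $sN_0$. Since $ds$ is $O(s\ell)$ in the new unknowns, the determinant tends as $s\to0$, uniformly in $\varepsilon$, to a nonzero multiple of
$$\zeta^2\big[\zeta(2\varsigma-\nu\zeta)+2\chi_s\big].$$
The two roots near $0$ are those just found. There is a third simple real root near $-\chi_s$, so the fourth root is real and distinct. It is finite, here as in $\mathcal K$, because the leading coefficient of the determinant is $\nu$ times a nonvanishing factor. ∎

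### 7.2 Construction

On $0\le A\le A_1$, define
$$f_\pm(A,a,D)=2Ag\pm2h\sqrt{D^+}.$$
These functions are Lipschitz in $a$, uniformly in $\varepsilon$. They are only one-sidedly Lipschitz in $D$: for $D>\tilde D$,
$$f_+(D)-f_+(\tilde D)\ge-C(D-\tilde D),\qquad f_-(D)-f_-(\tilde D)\le C(D-\tilde D).$$
Uniqueness, comparison and Gronwall estimates therefore hold for $D'=f_+$ backward in $A$, and for $D'=f_-$ forward in $A$.

Given a continuous function $a(A)$ with $\|a-1\|_\infty\le\eta_0$, define $D_\pm[a]$ by
$$D_+'=f_+,\quad D_+(A_1)=\Psi(a(A_1));\qquad\quad D_-'=f_-,\quad D_-(0)=0 .$$
Put
$$D[a]=\max(D_+[a],D_-[a]).$$
Comparison with $\varepsilon=0$ gives $D_+=((A+2r)^+)^2+O(\varepsilon)$ and $D_-=O(\varepsilon)$. So both stay in the domain of Lemma 1. Gronwall's inequality gives $\|D[a]-D[\tilde a]\|_\infty\le C\|a-\tilde a\|_\infty$. Hence the map
$$a\longmapsto1+2\varepsilon\int_0^A\tilde A\,F\big(a,\tilde A^2,D[a]\big)\,d\tilde A\tag{7.3}$$
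is a contraction. Let $a=1+O(\varepsilon)$ be its fixed point.

Set $G(A)=\frac52\varepsilon\Gamma\sqrt{4-A^2}$. On $[0,A_1]$, $|G|$ is comparable to $|\varepsilon|$. By Lemma 2, $g=G+O(\varepsilon^2+|\varepsilon D|)$. With $w=\sqrt D/A$, the $\pm$ equations give
$$\frac{d\sqrt D}{dA}=\pm1+\frac Gw+O(\varepsilon)\qquad\text{whenever }w\ge|G|/2 .\tag{7.4}$$

Consider the barriers $\sqrt D=Aw_\pm$, where $w_\pm=|G|\pm C_1\varepsilon^2$. Their slopes are $O(\varepsilon)$, and on them
$$\frac{|G|}{w_\pm}=1\mp(1+o(1))\frac{C_1\varepsilon^2}{|G|}.$$
For large $C_1$, the last term dominates both the slopes and the error in (7.4). There are two cases.

* **$\varepsilon\Gamma<0$.** Here $0$ is a supersolution for $f_-$, so $D_-\le0$. The lower barrier is a backward subsolution for $f_+$, so $D_+\ge A^2w_-^2$. Thus $D=D_+>0$ on $(0,A_1]$. Put $A_p=0$.

* **$\varepsilon\Gamma>0$.** The barriers are a subsolution and a supersolution for $f_-$. Hence
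$$\sqrt{D_-}=A\big(G+O(\varepsilon^2)\big).\tag{7.5}$$
At any zero of $D_+-D_-$ in $(0,A_1]$, its derivative is $4h\sqrt D>0$. So there is at most one zero. Call it $A_p$, and put $A_p=0$ if there is none.

In both cases, $(a,D)$ is a $-$ integral curve on $(0,A_p)$ and a $+$ integral curve on $(A_p,A_1)$. Also $D>0$ for $A>0$. By Lemma 3, the $+$ curve continues to a soliton on the background $v_2$. At $A=0$ the amplitude vanishes and $a=1$, so the background is $v_1$. The free constant in $V$ is fixed by $u_1$.

### 7.3 Admissibility

By (4.2), it remains to show that $\tau$ decreases along the curve.

Regard $\tau=\tau_0-\mu AB$ as a function of $(a,A,B)$, with $B$ signed. It is even under $(A,B)\to(-A,-B)$. At $\varepsilon=0$ it is given, for either sign of $B$, by the first formula of (5.1). Therefore
$$-\frac{d\tau}{dA}=T_1b(1+B')+T_2\tilde b(1-B')+O\big(|\varepsilon|(A+|B|)(1+|B'|)\big),\tag{7.6}$$
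where
$$T_1=\tfrac34\int\sin^4\theta\,\Theta^{-5/2}d\theta,\qquad T_2=\tfrac34\int\sin^2\theta\cos^2\theta\,\Theta^{-5/2}d\theta .$$
For $B\ge0$, an integration by parts gives
$$T_1-3T_2=\tfrac34\int\sin^3\theta\cos\theta\,\partial_\theta(\Theta^{-5/2})\,d\theta\ge0 .$$

On the $+$ curve, $w\ge w_-$, so (7.4) gives $-O(\varepsilon)\le B'\le2+O(\varepsilon)$. Since $|\tilde b|\le b$, the right side of (7.6) is at least $bT_1/2>0$.

On the $-$ curve, (7.4) and (7.5) give $B=O(\varepsilon A)$ and $B'=O(\varepsilon)$. The right side of (7.6) is then $\frac12(T_1+T_2)A+O(\varepsilon A)>0$.

Both curves are therefore simple waves. If $A_p>0$, then $\tau_+<\tau_-<0$ at $A_p$. So the $+$ wave begins at a strictly larger $\xi$ than the $-$ wave ends, and the gap is filled by the constant periodic state at $A_p$. This proves existence.

### 7.4 Uniqueness

Consider any strictly hyperbolic 1-DSW near $\mathcal C_r$ with the same data. By (4.2), $\Omega$ increases, and it tends to $0$ at the soliton edge. Closeness to $\mathcal C_r$ allows only the $\pm$ families for $A\le A_1$, and only the $+$ family beyond.

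The two eigenvalues are strictly ordered, and a constant state cannot separate two waves of one family. So the DSW is a $+$ wave, possibly preceded by a $-$ wave and a constant state. By Lemma 1, $A$ is monotone on each wave within $\mathcal K$.

A $-$ wave cannot start with $D(0)>0$. Indeed, (7.6) would then give $-d\tau/dA=B(T_1+O(\varepsilon))<0$ at $A=0$. So on a $-$ wave $D=D_-[a]$. This forces $\varepsilon\Gamma>0$, and closeness to $\mathcal C_r$ makes the wave end before $A_1$.

On the $+$ wave, $D=D_+[a]$ by Lemma 3. If there is a $-$ wave, the single crossing property gives $D=D[a]$. If there is none, then $D_+(0)\ge0$, and comparison gives $D_+\ge D_-$, so again $D=D[a]$. Thus $a$ is the fixed point of (7.3). This completes the proof of (i).

### 7.5 Wave Structure

Suppose $r\ge C|\varepsilon|$. Integrating (7.4) backward from $A_1$ gives $B=A+2r+O(\varepsilon)>A$ all the way to $A=0$. Hence $D(0)>0$ and $A_p=0$.

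Conversely, suppose that $D(0)>0$, or that $\varepsilon\Gamma>0$ and $A_p=0$. Then $w\ge1/2$ for small $A$; in the second case this holds because $B'\ge1-O(\varepsilon)$. The inequality persists, since $B'=1+O(\varepsilon)$ when $w\ge 1/2$. So $B(0)=2r+O(\varepsilon)$, which forces $r>-C|\varepsilon|$ for large $C$.

For $r\le-C|\varepsilon|$ it follows that $D(0)=0$, and that $A_p>0$ when $\varepsilon\Gamma>0$. In all cases, $D(0)=4(r^+)^2+O(\varepsilon)$.

Now let $A_p>0$ and $B_p=\sqrt{D(A_p)}$. By (7.5), $B_p$ is comparable to $|\varepsilon|A_p$. On the $+$ wave, $B\ge B_p+(A-A_p)/2$. Hence
$$\int_{A_p}^{A_1}\frac{GA}{B}\,dA=O\big(|\varepsilon|\ln(1/|\varepsilon|)\big).$$
Integrating (7.4) then gives $A_p=-2r+O(|\varepsilon|\ln(1/|\varepsilon|))$.

By (4.2), the plateau has width
$$NM_0\Big(\frac1{\tau_+}-\frac1{\tau_-}\Big)(1+O(\varepsilon))=\frac{2\mu M_0}{\tau_0^2}\,NA_pB_p\,(1+O(\varepsilon)).$$
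At $\varepsilon=B=0$, $\Theta$ is constant in $\theta$, and
$$M_0=\pi\Theta^{-1/2},\qquad\tau_0=-\tfrac\pi8\Theta^{-3/2},\qquad\mu=\tfrac{3\pi}{64}\Theta^{-5/2}.$$
So $2\mu M_0/\tau_0^2=6$. Inserting (7.5) and the value of $A_p$ gives (2.3). This proves (iii).

### 7.6 Linear Wave Edge

For $r\le-C|\varepsilon|$, the edge lies at $\alpha=D=0$. By Lemma 1, this point separates hyperbolic from elliptic small amplitude waves, so it is the threshold of modulational instability. An index for this threshold is derived in [5]; formula (2.4) is obtained here directly. By (6.2), the threshold is where the double eigenvalue has an eigenvector with $d\alpha\ne0$.

Return to unscaled variables. Let $e-q$ have its maximum $\mathcal E$ at $v_0$, and put $\chi=\sigma^2-e''(v_0)$. At zero amplitude, $\chi=\rho^3Kk^2$. Substitute $e-q=\mathcal E-\chi X^2/2$ and expand $v-v_0$ to third order in $X$. This gives
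$$m_0=2\pi\sqrt{\frac\kappa\chi}\Big(1+\frac{\vartheta_2\mathcal E}{\chi}+O(\mathcal E^2)\Big),\qquad \frac{m_1}{m_0}=v_0+\frac{\vartheta_1\mathcal E}{\chi}+O(\mathcal E^2),$$
where
$$\vartheta_1=\frac{e'''}{2\chi}+\frac{\kappa'}{2\kappa},\qquad \vartheta_2=\frac{e''''}{8\chi}+\frac{5e'''^2}{24\chi^2}+\frac{e'''\kappa'}{4\chi\kappa}+\frac{\kappa''}{4\kappa}-\frac{\kappa'^2}{8\kappa^2}.$$

Use (4.1) at $\mathcal E=0$, with the origin at $v_0$ and the normalization $d\mathcal E=\chi$. Then $dq_1=-\chi\,dv_0$, and $\mathsf E_4$ gives $\omega m_0=\chi/\sigma$. The other three equations become
$$\vartheta_2+\vartheta_1\,dv_0=0,\qquad dV=-\frac\chi\sigma(dv_0+\vartheta_1),\qquad\Big(\frac\chi\sigma+2\sigma\Big)dV=\chi\,dv_0 .$$
They are solvable exactly when
$$\vartheta_2=\vartheta_1^2\,\frac{2e''+3\chi}{3e''+4\chi},$$
which is (2.4). At $(v,\chi)=(v_*,0)$, the difference of the two sides of (2.4) vanishes and has $\chi$-derivative $9e''e''''\ne0$. So the small root is unique. The edge speed $V+m_1\omega=u_1+v_1(\sigma+\chi/\sigma)$ is the group velocity. This proves (iv).

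### 7.7 Jump Conditions

Let $\bar v=m_1/m_0$, $\bar u=V-\sigma\bar v$, $\bar p=-q'(\bar v)$ and $\Sigma=\sigma+\omega m_0$. At the two edges, $(\bar v,\bar u,\bar p)=(v_j,u_j,P_j)$. Equations (4.1) give
$$d\bar u=-\Sigma\,d\bar v,\qquad d\bar p=-\Sigma^2d\bar v,\qquad d\Sigma=m_0\,d\omega>0 .$$
Therefore
$$2\sigma_*(u_2-u_1)-(P_2-P_1)+\sigma_*^2(v_2-v_1)=\int(\Sigma-\sigma_*)^2d\bar v .$$
Here $\Sigma-\sigma_*=O(\varepsilon^2)$ is monotone and $\bar v-v_*=O(\varepsilon)$. Integration by parts shows that the right side is $O(\varepsilon^5)$. The same identity and bound hold along the rarefaction curve, where $\Sigma=-\sqrt{e''(v)}$. Subtracting the two gives the locus in (ii).

Next, $\sqrt{e''}=|\sigma_*|(1-6\nu z^2)+O(\varepsilon^3)$, so $\lambda_1-\lambda_2=6N(1-r^2)+O(\varepsilon^3)$. At the soliton edge, Lemma 3 gives
$$\xi_s=u_2+v_2\sigma=\lambda_2+N(Q_2-6r^2)+O(\varepsilon^3)=\lambda_1-2N(1-r^2)+O(\varepsilon^3).$$
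At the linear wave edge,
$$\chi=2E\varepsilon^2\Phi(1)=8E\varepsilon^2\big(1-(r^+)^2\big)+O(\varepsilon^3),$$
and $\xi_h=\lambda_1-3c_1\chi/(2e'')+O(\varepsilon^4)$. This proves (ii) and the theorem. ∎

## 8. Conclusion

Weak DSWs near a focusing inflection point of the pressure law have been constructed for Korteweg fluids, without integrability and without assuming a simple wave. The contact DSW of the mKdV approximation is replaced by a genuinely nonlinear wave running close to the boundary of the elliptic region. The sign of $\varepsilon\Gamma$ selects the family of this wave. For one sign it is the family of the ordinary DSW, and the two join smoothly. For the other sign a periodic plateau separates them.

The simple wave description of [4] therefore breaks down for an open set of arbitrarily small density jumps. The leading order edge speeds do not signal this breakdown, since they are the same for both signs. The wave pattern also depends on how the dispersion coefficient varies with density, which has no counterpart in the convex weak DSW theory.

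The theorem does not cover $\Gamma=0$, the defocusing inflection $e''''>0$, or the range $r\le-1$, where the mKdV solution ends in an algebraic soliton. Convergence of solutions of (2.1) to the modulation solution is not addressed.
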